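\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\bR}{\mathbf{R}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\cinf}{\mathcal{C}^\infty}
\newcommand{\sD}{\mathcal{D}}
\newcommand{\sG}{\mathcal{G}}
\newcommand{\ruu}{\bR^{1|1}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\pa}{\partial}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\ga}{\gamma}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{Superconnections and the Inverse Adiabatic Limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This note determines which parallel transports along superpaths come from superconnections. A smooth invertible transport of finite rank over a supermanifold is isomorphic to the transport of a superconnection if and only if it stays bounded when superpaths are traversed faster and faster. This gives an equivalence of categories, even when the fibers are allowed to depend on germs of superpaths. We also classify all transports on a given bundle, and show that those invariant under a single dilation come from connections.
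\end{abstract}
\maketitle

\section{Introduction}

In the program of Stolz and Teichner \cite{ST}, superconnections supply the basic examples of $1|1$-dimensional Euclidean field theories over a manifold $M$. The link is the parallel transport along superpaths constructed by Dumitrescu \cite{D1}. By the main theorem of that paper, this transport is smooth, is compatible with gluing, has an ``inverse adiabatic limit'', and determines the superconnection. Our aim is to prove a converse.

For ordinary paths the converse is known. A smooth transport that respects gluing and is invariant under reparametrization comes from a unique connection (see Freed \cite[Appendix B]{Fr}, Schreiber and Waldorf \cite{SW}, and Berwick-Evans and Pavlov \cite{BP}). Ludewig and Stoffel \cite{LS} showed that this remains true when the fiber is attached to a germ of a path instead of a point, as happens in geometric bordism categories. For a homotopical approach to the moduli of geometric field theories, see \cite{KP}.

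For superpaths there are two partial converses. Dumitrescu \cite{D2} proved that a reparametrization invariant transport on a bundle over a compact ordinary manifold comes from a connection. This hypothesis excludes all other superconnections. Berwick-Evans \cite{BE} extracts a superconnection from a representation of the \emph{nearly constant} superpaths, those independent of the even time variable, and obtains an equivalence for a class of such representations, of possibly infinite rank (see also Stoffel \cite{St}). This does not decide when the superconnection reproduces the transport along the other superpaths. In general it does not, as we will see in Section \ref{example}.

We first find all transports on a vector bundle $E$ over a supermanifold $M$ (Theorem \ref{class}). They are given by the equations
\[ (c^*\nabla)_D\psi+L(c,Dc,D^2c,\dots)\psi=0,\qquad D=\pa_\theta+\theta\pa_t, \]
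where $\nabla$ is a fixed connection and $L$ is an arbitrary odd $\End E$-valued function on a completed space of infinite jets. Superconnections correspond to the functions of $c$ and $Dc$ alone. As a corollary, the theorem of \cite{D2} holds over every supermanifold, and it needs invariance under only one dilation.

We then characterize superconnections in terms of the transport itself. Take a superpath $c$ of length one that is independent of $t$ near its ends, and let $P^\la(c)$ be the transport along $c(t/\la,\theta)$ for $0\le t\le\la$. Our main result (Theorem \ref{main}) is that a transport comes from a superconnection, up to isomorphism, exactly when $P^\la(c)$ converges as $\la\to0$ for every family of such superpaths. Boundedness is already enough. The result is an equivalence of categories
\[
\left\{\begin{array}{c}\text{vector bundles over $M$}\\ \text{with a superconnection}\end{array}\right\}
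\simeq
\left\{\begin{array}{c}\text{transports over $M$ with an}\\ \text{inverse adiabatic limit}\end{array}\right\}.
\]
On the right, both the fibers and the morphisms may depend on germs of superpaths. Thus the properties listed in \cite{D1} characterize superconnections, once the limit is formulated intrinsically. We consider only invertible transports of finite rank, and make no claim in infinite rank.

The classification rests on a super version of the Peetre--Slov\'ak theorem \cite{Sl,NS}, proved in Section \ref{jets}. For the main theorem we use the transport to remove the dependence on germs, an idea that appears in the topological setting in \cite{LS}. Without reparametrization invariance the resulting identification of fibers depends on a time scale, and the main step is to show that it converges as this scale shrinks.

\section{Supercurves and their jets}\label{jets}

We follow \cite{DM} for supermanifolds, which need not be compact. Vector bundles are $\bZ/2$-graded, of finite rank, and real or complex. In a frame with model fiber $F$, endomorphisms are $\End F$-valued functions, multiplied with the sign rule. Parity is denoted by $p(\cdot)$. The \emph{coefficients} of a function on an open subset of $\bR^{p|q}$ are the ordinary functions in its expansion in the odd coordinates. Convergence means locally uniform convergence of the coefficients and of each of their derivatives.

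\subsection{Germs}
The group law of $\ruu$ is $(t,\theta)(t',\theta')=(t+t'+\theta\theta',\theta+\theta')$, and we write $t$ for $(t,0)$. The vector field $D=\pa_\theta+\theta\pa_t$ commutes with the right translations $R_z$, and $D^2=\pa_t$.

A \emph{supercurve} in a supermanifold $M$, parametrized by a supermanifold $S$, is a map $c:U\to M$ with $U\subset S\times\ruu$ open. In coordinates $c^*x^i=x^i(t)+\theta\xi^i(t)$, so $c$ amounts to a family of curves $(x(t),\xi(t))$ in $\Pi TM$. We call $c$ \emph{nearly constant} if it is independent of $t$, and \emph{constant} if it is also independent of $\theta$.

Let $\sG(S)$ be the set of germs of supercurves along $S\times\{0\}$. A \emph{function on $\sG$} assigns to each $\ga\in\sG(S)$ a function $f(\ga)\in\cinf(S)$, naturally in $S$. A \emph{vector bundle on $\sG$} assigns to each $\ga$ a vector bundle $V(\ga)$ over $S$, together with base change isomorphisms that are compatible with composition. We write these isomorphisms as equalities. Sections and bundle maps on $\sG$ are defined in the same way.

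A supercurve $c:U\to M$ gives an element of $\sG(U)$, whose value at $(s,z)$ is the germ of $w\mapsto c(s,wz)$. Evaluating $f$ and $V$ on it gives a function $f_c$ and a bundle $V_c$ on $U$. These are compatible with base change, restriction and right translation. Conversely, every rule $c\mapsto f_c$ with these three compatibilities comes from a function on $\sG$, obtained by restricting to $S\times\{0\}$. The same holds for sections.

\subsection{Jet functions}
Let $W$ be a coordinate domain with coordinates $x^i$, and let $\sG_W$ consist of the germs in $W$. Define functions $x^i_m$ on $\sG_W$ by
\[ (x^i_m)_c=D^m(c^*x^i),\qquad m\ge0. \]
Thus $x_{2k}$ and $x_{2k+1}$ are the $k$-th derivatives of $x(t)$ and $\xi(t)$ at $t=0$. In particular $(x_0,x_1)$ are coordinates on $\Pi TW$.

List the even $x^i_m$ as $y_1,y_2,\dots$ and the odd ones as $\zeta_1,\zeta_2,\dots$, in order of increasing $m$. If $\dim M\neq 0|0$, as we may assume in this subsection, $y$ ranges over $Y=|W|\times\bR^{\bN}$, which we give the product topology. A \emph{jet function} is a formal series
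\[ f=\sum_{I\subset\bN\text{ finite}}f_I(y)\,\zeta^I \]
with the following property. For every $r$, each point of $Y$ has a neighborhood on which only finitely many $f_I$ with $|I|=r$ are nonzero, and these are smooth functions of finitely many $y_k$. Such a series defines a function on $\sG_W$, since the terms with $|I|$ larger than the odd dimension of $S$ vanish on $\sG_W(S)$. Its order need not be locally finite: $\sum_{n\ge0}x_1x_3\cdots x_{4n+1}$ is a jet function for $W=\bR$.

\begin{prop}\label{peetre}
Every function on $\sG_W$ is given by a unique jet function.
\end{prop}

\begin{proof}
The first two steps adapt standard arguments from the purely even case (compare \cite{Sl,NS,KMS}).

\emph{Step 1.} Suppose that two germs $c_1,c_2$ have the same values of all the $x^i_m$. Locally on $S$, the supercurve $c_3$ equal to $c_1$ for $t\le0$ and to $c_2$ for $t\ge0$ is smooth. The function $f_{c_3}$ equals $f_{c_1}$ for $t<0$ and $f_{c_2}$ for $t>0$. By continuity, $f(c_1)=f(c_2)$. By Borel's lemma with parameters, the values of the $x^i_m$ can be prescribed arbitrarily. Hence $f$ is a rule $f(y,\zeta)\in\cinf(S)$, natural in $S$.

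\emph{Step 2.} Let $\phi$ be a scalar function on $Z=|W|\times\bR^{\bN}$ whose composite with every coordinatewise smooth map from a manifold is smooth. We claim that near each $z\in Z$ it depends on finitely many coordinates.

If not, then for all large $n$ there are points $a_n,b_n$ with $\phi(a_n)\ne\phi(b_n)$ whose first $n$ coordinates agree and are within $2^{-n}$ of those of $z$. Hence there are a point $z_n$ between $a_n$ and $b_n$, and a multiple $v_n$ of $b_n-a_n$, such that $\pa_r\phi(z_n+rv_n)|_{r=0}$ has absolute value $n$. Choose bump functions $0\le\beta_n\le1$ with disjoint supports and $\beta_n(1/n)=1$, such that for each $k$ the $\mathcal C^k$ norm of $\beta_n$ grows polynomially in $n$. The curves
\[ z(s)=z+\sum_n\beta_n(s)(z_n-z),\qquad v(s)=\sum_n\beta_n(s)v_n \]
are coordinatewise smooth; each coordinate of $v$ is a finite sum. So $\pa_r\phi(z(s)+rv(s))|_{r=0}$ is smooth in $s$. It is also unbounded near $s=0$, a contradiction.

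\emph{Step 3.} For $y\in Y$ and $w_1,\dots,w_r\in\bR^{\bN}$, let $\phi_r(y;w_1,\dots,w_r)$ be the coefficient of $\eta_1\cdots\eta_r$ in
\[ f\Big(y,\sum_a\eta_aw_a\Big)\in\cinf(\bR^{0|r}). \]
By naturality, $\phi_r$ satisfies the hypothesis of Step 2. Permuting and rescaling the $\eta_a$ shows that it is alternating, and homogeneous of degree one in each $w_a$. Apply Step 2 at $(y;0,\dots,0)$. By homogeneity, for $y'$ near $y$ and \emph{all} $w_a$, the function $\phi_r(y';w_1,\dots,w_r)$ depends smoothly on finitely many coordinates. It is therefore multilinear in the $w_a$. So there is a unique jet function $f_r$ of degree $r$ in $\zeta$ that has the same $\phi_r$.

Put $g=f-\sum_rf_r$. Call a point $(y,\zeta)$ over $S_0\times\bR^{0|q}$, with $S_0$ an ordinary manifold, \emph{linear} if $y$ is independent of the odd coordinates $\eta$ and $\zeta$ is linear in them. Restricting to points of $S_0$ and setting some of the $\eta_a$ to zero shows that $g$ vanishes on linear points. An arbitrary point is locally of the form
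\[ y=y_\emptyset+\sum_{K\ne\emptyset,\ |K|\text{ even}}\eta^Ky_K,\qquad \zeta=\sum_{|K|\text{ odd}}\eta^Kw_K. \]
It is pulled back from the linear point obtained by replacing each monomial $\eta^K$ with a new coordinate of the same parity, the new even coordinates ranging near $0$. Hence $g=0$. The $\phi_r$ determine the series, which gives uniqueness.
\end{proof}

The left derivatives $\pa^i_m=\pa/\pa x^i_m$ act termwise on jet functions. The total derivative $D=\sum x^i_{m+1}\pa^i_m$ satisfies $(Df)_c=D(f_c)$, and the graded commutator is
\begin{equation}\label{comm}
[\pa^i_{m+1},D]=\pa^i_m.
\end{equation}
A jet function need not have a highest order term. The next lemma replaces the usual argument with that term.

\begin{lem}\label{order}
Let $L,L'$ be odd matrices of jet functions, and put $\sD f=Df+L'f-(-1)^{p(f)}fL$. If a matrix $f$ of jet functions satisfies
\[ \pa^i_mf=\pm\sD\,\pa^i_{m+1}f\qquad\text{for all $i$ and all $m>k$}, \]
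then $f$ is a smooth function of $x_0,\dots,x_k$ alone.
\end{lem}

\begin{proof}
For $m>k$ and all $n$ we have $\pa^i_mf=\pm\sD^n\pa^i_{m+n}f$. Evaluate this on a supercurve $c$, near a point of its domain. Only terms of $f$ of bounded degree in $\zeta$ contribute to the functions $(\pa^i_{m+n}f)_c$, and locally these terms involve finitely many variables. So $(\pa^i_{m+n}f)_c$ vanishes near the point for large $n$, and hence so does $(\pa^i_mf)_c$. Thus $\pa^i_mf=0$ for all $m>k$. The variables $x_m$ with $m>k$ range over a convex set, and the lemma follows.
\end{proof}

\section{Transports over supermanifolds}

\subsection{Setup}
For $a,b\in\ruu(S)$ write $a<b$ if the reduced time of $a$ is everywhere smaller than that of $b$. Let $V_c(a)$ be the value of $V$ on the germ of $c\circ R_a$.

A \emph{transport} over $M$ is a vector bundle $V$ on $\sG$ together with even isomorphisms
\[ P_c(b,a):V_c(a)\to V_c(b). \]
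These are given whenever $a<b$ and the domain of $c$ contains the closed segments between the reduced times of $a$ and $b$. We require that
\begin{enumerate}
\item $P_c(b,a)$ is natural in $S$ and is unchanged when the domain of $c$ is shrunk;
\item $P_c(b',b)P_c(b,a)=P_c(b',a)$;
\item $P_{c\circ R_z}(b,a)=P_c(bz,az)$.
\end{enumerate}
A \emph{morphism} of transports is an even bundle map on $\sG$ that commutes with these isomorphisms.

If $V_c=c^*E$ for a bundle $E$ over $M$, we speak of a \emph{transport on $E$}. Writing $SP(c|_{I_z})=P_c(z,0)$, transports on $E$ are the invertible correspondences with the smoothness, naturality and gluing properties of \cite[Theorem 4.3]{D1}.

\begin{lem}\label{deriv}
A transport on $V$ amounts to a choice of odd operators $\sD_c$ on the sheaves of sections of the bundles $V_c$, with
\[ \sD_c(f\psi)=(Df)\psi+(-1)^{p(f)}f\,\sD_c\psi, \]
compatible with base change, restriction and right translation. The map $P_c(b,a)$ sends $\psi(a)$ to $\psi(b)$ whenever $\sD_c\psi=0$. Morphisms are the even bundle maps that commute with the $\sD_c$.
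\end{lem}

\begin{proof}
Suppose that the $\sD_c$ are given. As in \cite[Proposition 3.1]{D1}, write $\sD_c=D+L$ in a frame, and put $\psi=\psi_0+\theta\psi_1$. The equation $\sD_c\psi=0$ is equivalent to
\begin{equation}\label{ode}
\psi_1=-L|_{\theta=0}\,\psi_0,\qquad \pa_t\psi_0+H|_{\theta=0}\,\psi_0=0,\qquad\text{where } H=DL+L^2.
\end{equation}
This is a linear ordinary differential equation. After translating $a$ to $0$, we see that every frame of $V_c(a)$ extends uniquely to a parallel frame along the whole segment. This defines $P$, and (1)--(3) follow from uniqueness.

Conversely, let $P$ be given. Work locally on $S$, choose a starting point $a$, and let $b$ be the tautological point of the part of $U$ later than $a$. Then $P_c(b,a)$ identifies $V_c$ there with a bundle pulled back from $S$. The vector field $D$ acts canonically on the latter bundle, and we let $\sD_c$ be the corresponding operator on $V_c$. By (2), changing $a$ changes the identification by an isomorphism pulled back from $S$, so it does not change $\sD_c$. The compatibilities follow from (1), (3) and the right invariance of $D$.

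An operator $\sD_c$ is determined by a parallel frame. So the two constructions are mutually inverse, and the two descriptions of morphisms agree.
\end{proof}

In particular $P_c(b,a)$ extends smoothly to $b=a$, where it is the identity.

\subsection{Classification}
A \emph{jet section} of $\End E$ is a section of its pull-back to $\sG$ whose entries in charts and frames are jet functions.

\begin{thm}\label{class}
Let $E$ be a vector bundle over a supermanifold $M$, with an even connection $\nabla$. The formula $\sD_c=(c^*\nabla)_D+L_c$ gives a bijection between odd jet sections $L$ of $\End E$ and transports on $E$.
\end{thm}

\begin{proof}
By Lemma \ref{deriv}, transports on $E$ correspond to families of odd endomorphisms $\sD_c-(c^*\nabla)_D$ that are compatible with base change, restriction and right translation. These are the odd sections of $\End E$ on $\sG$. By Proposition \ref{peetre} they are jet sections.
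\end{proof}

In a chart and frame we absorb the connection form into $L$. Then $\sD=D+L$, and we call $L$ the \emph{generator} of the transport. Changing the frame by an invertible even matrix $k$ of jet functions replaces $L$ with $k^{-1}(Dk+Lk)$.

\subsection{Invariance under a dilation}
The following extends \cite[Theorem 1.1]{D2}. The proof is the homogeneity argument familiar from the theory of natural operators \cite{KMS}.

\begin{cor}
Fix one number $0<\mu<1$, and let $\varphi(t,\theta)=(\mu^2t,\mu\theta)$. If a transport on a bundle $E$ over a supermanifold satisfies $P_{c\circ\varphi}(b,a)=P_c(\varphi b,\varphi a)$ for all $c,a,b$, then it is the transport of a unique even connection.
\end{cor}

\begin{proof}
The map $\varphi^*$ takes parallel frames to parallel frames, and $D\varphi^*=\mu\varphi^*D$. So the generator satisfies $L_{c\circ\varphi}=\mu\varphi^*L_c$. On any $S$-point, the smooth function $\ell(r)=L(x_0,rx_1,r^2x_2,\dots)$ therefore satisfies $\ell(\mu^n)=\mu^n\ell(1)$. Letting $n\to\infty$ gives $\ell(0)=0$ and
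\[ L=\ell(1)=\ell'(0)=\sum_ix^i_1\,(\pa^i_1L)(x_0,0,0,\dots). \]
This is a connection form. Uniqueness is part of Theorem \ref{class}.
\end{proof}

\section{Superconnections and the inverse adiabatic limit}

\subsection{Preliminaries}
Let $\pi:\Pi TM\to M$ be the projection, and let $d=\sum x^i_1\pa^i_0$ be the de Rham vector field on $\Pi TM$. A \emph{superconnection} on $E$ is an odd operator $\A$ on the sections of $\pi^*E$ that satisfies the Leibniz rule over $d$. For an ordinary manifold this is Quillen's definition \cite{Q}.

In a chart and frame, $\A=d+A$ with $A=A(x_0,x_1)$ odd. Since $Dk=dk$ for functions $k$ on $M$, the generators $L=A$ fit together to a transport $SP(\A)$ on $E$. Globally,
\[ \sD_c=(c^*\nabla)_D+\tilde c^{\,*}(\A-\nabla), \]
where $\nabla$ is any even connection and $\tilde c=(c,Dc)$ is the lift of $c$ to $\Pi TM$. The matrix $H$ of \eqref{ode} is
\begin{equation}\label{HA}
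H=\A^2+\sum_ix^i_2\,\pa^i_1A,\qquad \A^2=dA+A^2.
\end{equation}

\begin{rem}
This is the construction of \cite{D1}, with two changes. First, the term $\A-\nabla$ has the opposite sign, which makes the result independent of $\nabla$; a construction with this independence appears in \cite{D3}. Second, the lift in Section 4.1 of the arXiv version of \cite{D1} is $(c,\pa_\theta c)$. That lift does not commute with odd translations, and it has to be replaced for gluing to hold. For example, take $M=\bR$, $\nabla=d$ and the form $dx$, so that the equation there reads $D\psi=(\pa_\theta c)\psi$. The solution with initial value $1$ is $\psi=1$ along $c=t$, but it is $\psi=1+\theta\eta$ along the translate $c\circ R_{(1,\eta)}=t+1+\theta\eta$.
\end{rem}

\subsection{The inverse adiabatic limit}
Call a supercurve $c:S\times\ruu\to M$ \emph{sitting} if, for some $\varepsilon>0$, it is independent of $t$ on $t<\varepsilon$ and on $t>1-\varepsilon$. For $0<\la\le1$ put $c_\la(t,\theta)=c(t/\la,\theta)$. The germs of $c_\la$ at $0$ and at $\la$ are the germs of $c$ at $0$ and at $1$. So any transport gives maps between two fixed bundles over $S$,
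\[ P^\la(c)=P_{c_\la}(\la,0):V_c(0)\to V_c(1). \]

As in \cite[Section 3.5]{D1}, we are speeding up a curve in $\Pi TM$. The limit taken there amounts to multiplying $\A-\nabla$ by $\sqrt\la$, so it presupposes the superconnection. The maps $P^\la(c)$ depend on the transport alone.

\subsection{Main Theorem}

\begin{thm}\label{main}
Let $M$ be a supermanifold.
\begin{enumerate}
\item For a transport $(V,P)$ over $M$ the following are equivalent.
\begin{enumerate}
\item $(V,P)$ is isomorphic to $SP(\A)$ for a superconnection $\A$ on a vector bundle over $M$.
\item For every sitting $c$, the maps $P^\la(c)$ converge as $\la\to0$.
\item For every sitting $c$ parametrized by an open subset $S$ of some $\bR^{p|q}$, the coefficients of $P^\la(c)$ in local frames are locally bounded, uniformly in $0<\la\le1$.
\end{enumerate}
\item Every morphism $SP(\A)\to SP(\A')$ is induced by a unique even bundle map $g:E\to E'$ over $M$, and $g$ induces a morphism exactly when $\A'g=g\A$.
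\end{enumerate}
Thus $SP$ is an equivalence from vector bundles with superconnection to transports satisfying \textup{(b)}. In \textup{(a)} one can take the bundle to be the restriction of $V$ to the constant germs, and the isomorphism to be the identity on these germs. The superconnection and the isomorphism are then unique.
\end{thm}

\begin{proof}
\emph{Part (2).} In a chart and frames, Proposition \ref{peetre} shows that a morphism is a matrix $g$ of jet functions. By Lemma \ref{deriv} it satisfies
\[ \sD g:=Dg+A'g-gA=0. \]
For $m\ge1$, the derivative $\pa^i_{m+1}$ kills $A$ and $A'$. Applying it and using \eqref{comm} gives $\pa^i_mg=\pm\sD\,\pa^i_{m+1}g$. By Lemma \ref{order}, $g$ depends on $x_0$ alone. For such $g$ the equation reads $dg+A'g-gA=0$, that is, $\A'g=g\A$.

\emph{(a) implies (b).} An isomorphism changes $P^\la(c)$ by factors independent of $\la$, so we may take $P=SP(\A)$. Substitute $t=\la u$ in \eqref{ode} and use \eqref{HA}. Then $P^\la(c)$ is the solution operator, along the fixed curve $(x(u),\xi(u))$, of
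\[ \frac{d\psi_0}{du}+\Big(\sum_i\frac{dx^i}{du}\,\frac{\pa A}{\pa\xi^i}+\la\A^2\Big)\psi_0=0,\qquad 0\le u\le1. \]
It therefore extends smoothly to $\la=0$. When $\xi=0$, the limit is the usual parallel transport of the connection part of $\A$.

\emph{(b) implies (c).} Taking $\la$ as a parameter shows that $P^\la(c)$ is continuous in $\la\in(0,1]$. Together with convergence at $0$, this gives the bound.

\emph{(c) implies (a).} By Propositions \ref{germs} and \ref{recover} below, $M$ is covered by open sets $W$ over which there are isomorphisms $u_W:SP(\A_W)\to(V,P)$. Let $E$ be the restriction of $V$ to the constant germs. Restricting $u_W$ to these germs identifies the bundle of $\A_W$ with $E|_W$. So we may assume that $\A_W$ is a superconnection on $E|_W$ and that $u_W$ is the identity on constant germs.

On an overlap, part (2) shows that $u_{W'}^{-1}u_W$ is induced by a bundle map, which must be the identity. Hence $\A_W=\A_{W'}$ and $u_W=u_{W'}$ there. Every germ lies in some $W$ locally on $S$, so these data glue. The same argument proves the uniqueness statement.
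\end{proof}

\subsection{Removing the germs}
Assume condition (c). It bounds all derivatives of the coefficients of $P^\la(c)$ as well. To see this, pull $c$ back along
\[ S\times\bR^{0|2k}\to S,\qquad s\mapsto s+\sum_{a=1}^k\eta_{2a-1}\eta_{2a}\,e_{i_a}, \]
where the $e_i$ are the even coordinate directions. The coefficient of $\eta_1\cdots\eta_{2k}$ in the pulled-back transport is $\pa_{i_1}\cdots\pa_{i_k}P^\la(c)$.

Fix a chart $W$ with $|W|$ a ball. The restriction of $V$ to the nearly constant germs in $W$ is a vector bundle on $\Pi TW$. This bundle is trivial, and we fix a trivialization with fiber $F$.

In this subsection we work locally on $S$, and $\la$ runs through the numbers $2^{-n}$. Let $\si$ be the coordinate on an extra factor $\bR$. We consider families $T_\la$ of even $\End F$-valued functions on $S\times\bR$, defined on each relatively compact open set once $\la$ is small. Call such a family \emph{tame} if
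\[ T_\la=1+O(\la),\qquad \pa_\si^2T_\la=O(\la^2) \]
in every $\mathcal C^k$ norm on every compact set.

\begin{lem}\label{tame}
Products and inverses of tame families are tame. If $T_\la$ is tame, then $T_\la T_{\la/2}T_{\la/4}\cdots$ converges and is tame. If $r\in(-\delta,\delta)$ is one of the coordinates on $S$, then the substitution $r=\la\si$ preserves tameness.
\end{lem}

\begin{proof}
Use submultiplicative $\mathcal C^k$ norms, and note that $\pa_\si T_\la=O(\la)$. Products and inverses are tame by the Leibniz rule. Put $\la_n=\la/2^n$. The infinite product converges to $1+O(\la)$ because $\sum\|T_{\la_n}-1\|=O(\la)$. The second $\si$-derivative of any partial product is bounded by a constant times
\[ \sum_n\la_n^2+\Big(\sum_n\la_n\Big)^2=O(\la^2). \]
After the substitution $r=\la\si$, the second $\si$-derivative is
\[ \pa_\si^2T_\la+2\la\,\pa_\si\pa_rT_\la+\la^2\pa_r^2T_\la=O(\la^2).\qedhere \]
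\end{proof}

We suppress $\theta$ from now on, since it is never changed. For a germ $\ga$ in $W$ and a bounded smooth function $\chi:\bR\to\bR$, put
\[ \ga_\si(t)=\ga(\si t),\qquad \ga[\chi,\la](t)=\ga\big(\la\chi(t/\la)\big). \]
The second supercurve is defined for all $t$ once $\la$ is small.

\begin{lem}\label{profile}
Let $u_0<u_1$, and let $\chi$ be constant on a neighborhood of $(-\infty,u_0]$ and on a neighborhood of $[u_1,\infty)$. Then the transport along $\ga_\si[\chi,\la]$ from $\la u_0$ to $\la u_1$ is tame.
\end{lem}

\begin{proof}
Put $\ell=u_1-u_0$. The supercurves $c_r(u)=\ga(r\chi(u_0+\ell u))$ form a sitting family parametrized by $S\times(-\delta,\delta)$, for small $\delta$. So $\Phi_\la(r)=P^{\la\ell}(c_r)$ is bounded together with all its derivatives. By translation invariance, the transport in the statement is $\Phi_\la(\la\si)$.

Now $\Phi_\la(0)$ is the transport along a fixed nearly constant supercurve for time $\la\ell$, so it equals $1+O(\la)$. Hence $\Phi_\la(\la\si)=1+O(\la)$. Its second $\si$-derivative is $\la^2(\pa_r^2\Phi_\la)(\la\si)=O(\la^2)$.
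\end{proof}

\begin{prop}\label{germs}
Over $W$, the transport $(V,P)$ is isomorphic to a transport on $W\times F$ whose generator $L$ satisfies
\begin{equation}\label{affine}
DL+L^2=K+\sum_i\big(x^i_2\,a_i+x^i_3\,b_i\big),
\end{equation}
where $K$, $a_i$ and $b_i$ are functions of $(x_0,x_1)$.
\end{prop}

\begin{proof}
Fix $\chi$ with $\chi(u)=u$ near $0$ and $\chi(u)=0$ for $|u|\ge\frac12$. The supercurve $\ga[\chi,\la]$ has germ $\ga$ at $0$ and is nearly constant near $\pm\la$. Transport along it from $-\la$ to $0$, and from $0$ to $\la$, gives isomorphisms
\[ g_\la(\ga):F\to V(\ga),\qquad h_\la(\ga):V(\ga)\to F. \]

\emph{Step 1: the maps $g_\la$ converge.} Evaluate these maps on the family $\ga_\si$. By Lemma \ref{profile}, $h_\la g_\la$ is tame. Define
\[ \chi_1(u)=\tfrac12\chi(2u)\quad(u\le0),\qquad \chi_1(u)=\chi(u)\quad(u\ge0). \]
This function is smooth. By gluing, $h_\la g_{\la/2}$ is the transport along $\ga_\si[\chi_1,\la]$ from $-\la/2$ to $\la$, so it is tame as well. Therefore
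\[ T_\la=g_\la^{-1}g_{\la/2}=(h_\la g_\la)^{-1}(h_\la g_{\la/2}) \]
is tame. By Lemma \ref{tame} the limit $g=\lim_{\la\to0}g_\la$ exists, and the families
\begin{equation}\label{ends}
g_\la^{-1}g=T_\la T_{\la/2}T_{\la/4}\cdots,\qquad h_\la g=(h_\la g_\la)(g_\la^{-1}g)
\end{equation}
are tame. In particular $g$ is invertible.

Setting $\si=1$ defines $g(\ga)$. It depends only on the germ $\ga$, because locally on $S$ two representatives give the same $g_\la$ for small $\la$. It is natural in $S$, because each $g_\la$ is natural and pull-back is continuous. So $g$ trivializes $V$ on $\sG_W$.

Let $P'$ be the transport on $W\times F$ that corresponds to $P$ under $g$. By Theorem \ref{class} it has a generator $L$. Put $H=DL+L^2$.

\emph{Step 2: $H(\ga_\si)$ is affine in $\si$.} Define the smooth function
\[ \chi_2(u)=\begin{cases}\chi(u),&u\le0,\\ u,&0\le u\le1,\\ 1+\chi(u-1),&u\ge1.\end{cases} \]
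Let $\ga'(t)=\ga(\la\si+\si t)$ be the germ of $\ga_\si$ at time $\la$. The transport along $\ga_\si[\chi_2,\la]$ from $-\la$ to $2\la$ is tame. By gluing and translation invariance it equals
\[ h_\la(\ga')\,P_{\ga_\si}(\la,0)\,g_\la(\ga_\si)
=(h_\la g)(\ga')\cdot P'_{\ga_\si}(\la,0)\cdot(g^{-1}g_\la)(\ga_\si). \]
The last factor is tame by \eqref{ends}. So is the first: apply \eqref{ends} to the family of germs $\ga(r+t)$, parametrized by $S\times(-\delta,\delta)$, and then substitute $r=\la\si$. Hence $P'_{\ga_\si}(\la,0)$ is tame.

On the other hand, \eqref{ode} gives
\[ P'_{\ga_\si}(\la,0)=1-\la H(\ga_\si)+O(\la^2) \]
in every $\mathcal C^k$ norm on compact sets. Comparing second $\si$-derivatives, we get $\pa_\si^2H(\ga_\si)=0$. Thus
\[ H(\ga)=H(\ga_0)+\pa_\si H(\ga_\si)\big|_{\si=0}. \]
Passing from $\ga$ to $\ga_\si$ multiplies $x_m$ by $\si^{\lfloor m/2\rfloor}$. The chain rule now gives \eqref{affine}, where $K$, $a_i$, $b_i$ are the values of $H$, $\pa^i_2H$, $\pa^i_3H$ at $(x_0,x_1,0,0,\dots)$.
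\end{proof}

\subsection{Recovering the superconnection}
The remaining step is algebraic. It ends with the usual radial gauge for a flat connection.

\begin{prop}\label{recover}
A transport on $W\times F$ whose generator satisfies \eqref{affine} is isomorphic to the transport of a superconnection.
\end{prop}

\begin{proof}
Put $H=DL+L^2$ and $\sD=D+[L,\,\cdot\,]$. By \eqref{comm},
\[ \pa^i_{m+1}H=\pa^i_mL+(-1)^{p(x^i_{m+1})}\,\sD\,\pa^i_{m+1}L. \]
The left side vanishes for $m\ge3$. By Lemma \ref{order}, $L$ depends only on $x_0,x_1,x_2$. The case $m=2$ then gives $\pa^i_2L=b_i$. So
\[ L=C+B,\qquad C=C(x_0,x_1),\qquad B=\sum_ix^i_2\,b_i. \]
Consider the odd vector fields $X=\sum x^i_2\pa^i_1$ and $\iota=\sum x^i_1\pa^i_2$. The part of $H$ that is quadratic in $(x_2,x_3)$ is $XB+B^2$. By \eqref{affine},
\[ XB+B^2=0. \]
If we read $x^i_2$ as the differential of $x^i_1$, this says that $B$ is a flat connection along the fibers of $\Pi TW\to W$.

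Solve the linear equation
\[ \frac{dk_r}{dr}=-\sum_ix^i_1\,b_i(x_0,rx_1)\,k_r,\qquad k_0=1, \]
and put $k=k_1$. This is an invertible even function of $(x_0,x_1)$. By uniqueness $k_r=k(x_0,rx_1)$, and so $\sum x^i_1\pa^i_1k+(\iota B)k=0$. Therefore $B'=k^{-1}(Xk+Bk)$ satisfies $\iota B'=0$ and $XB'+B'^2=0$. It follows that
\[ (X\iota+\iota X)B'=-\iota(B'^2)=0. \]
But $X\iota+\iota X$ is the Euler vector field in the variables $(x_1,x_2)$. So $B'$ is invariant under rescaling these variables. Since $B'$ vanishes at $x_2=0$, it is zero.

We have $Dk=dk+Xk$. Changing the frame by $k$ therefore turns the generator into
\[ k^{-1}(Dk+Lk)=k^{-1}(dk+Ck)+B'=k^{-1}(dk+Ck). \]
This is a function $A$ of $(x_0,x_1)$ alone, so it is the generator of $SP(d+A)$.
\end{proof}

This completes the proof of Theorem \ref{main}.

\subsection{An example}\label{example}
On the trivial line bundle over $\bR^n$, consider the transport whose generator is, up to a constant, the Lagrangian of the free superparticle:
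\[ L=\sum_ix^i_1x^i_2,\qquad H=\sum_i\big((x^i_2)^2-x^i_1x^i_3\big). \]
It is smooth and compatible with gluing. On nearly constant supercurves $L=0$, so there it agrees with the transport of the trivial connection.

For an ordinary sitting path $x(t)$ with $e=\int_0^1|\dot x|^2dt$ we have $P^\la(x)=\exp(-e/\la)$, which converges as $\la\to0$. Now suppose $e>0$, and take the family $c=(\eta_1\eta_2+\eta_3\eta_4)\,x(t)$ parametrized by $\bR^{0|4}$. Then
\[ P^\la(c)=1-\frac{2e}{\la}\,\eta_1\eta_2\eta_3\eta_4, \]
which is unbounded. By Theorem \ref{main}, this transport is not isomorphic to the transport of any superconnection, even by an isomorphism that depends on germs. So the limit condition cannot be dropped. Nor can it be tested only on nearly constant superpaths and on individual ordinary paths.

\end{document}
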